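\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\allowdisplaybreaks

\begin{document}

\title[Lifespan of Euler flows with small density]{Sharp lifespan of multi-dimensional compressible Euler flows in the small-density limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifespan $T_\eps$ of smooth solutions to the isentropic Euler equations in $\R^d$, for a fixed initial velocity and an initial sound speed of size $\eps$. Vacuum is allowed and no symmetry is imposed. By the theory of Grassin and Serre, such solutions are global when the spectrum of the initial velocity gradient stays away from the nonpositive real axis. We treat the opposite case, in which free particles form a first caustic at a finite time $T_*$. For every irrotational flow with finite mass and moment of inertia, we prove that $T_\eps\to T_*$. For flows with arbitrary vorticity we prove the same when the first caustic is simple and bounded. If a simple first caustic has a cusp point, then $|T_\eps-T_*|\le C\eps^{2/\gamma}$, and the exponent is optimal for $1<\gamma<3$. As a consequence, among asymptotically linear expanding velocities, the spectral condition is necessary and sufficient for global existence that persists under small perturbations of the velocity.
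\end{abstract}

\maketitle

\section{Introduction}

An isentropic gas in $\R^d$, $d\ge1$, is governed by the compressible Euler system
\begin{equation}\label{euler}
\begin{cases}
\pa_t\rho+\dive(\rho u)=0,\\[3pt]
\pa_t(\rho u)+\dive(\rho u\otimes u)+\nabla p=0,
\end{cases}
\end{equation}
where $\rho\ge0$ is the density, $u\in\R^d$ the velocity and $p$ the pressure. We take the polytropic law
\begin{equation}\label{law}
p=\rho^\gamma/\gamma,\qquad \gamma>1,\qquad \kappa:=(\gamma-1)/2,
\end{equation}
so that the sound speed is $\rho^\kappa$. Given $\rho_0\ge0$ and $u_0$, we prescribe
\begin{equation}\label{data}
(\rho,u)(0,x)=\big(\eps^{1/\kappa}\rho_0(x),u_0(x)\big),\qquad 0<\eps\le1 .
\end{equation}
The Mach number is then of order $1/\eps$. After a rescaling of $\rho$, the same problem describes a fixed density subject to the pressure $\eps^2p$. Formally, in the limit $\eps\to0$ the particle with label $a$ moves along a straight line. We write
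\[
Y_t(a)=a+tu_0(a),\qquad D(t,a)=I+t\nabla u_0(a),\qquad J=\det D,
\]
and define the \emph{first caustic time}
\[
T_*=\sup\Big\{T>0:\ \inf_{[0,T]\times\R^d}J>0\Big\}\in(0,\infty].
\]
Our aim is to compare $T_*$ with the lifespan of the smooth solution to \eqref{euler}--\eqref{data}.

Away from vacuum, local smooth solutions are provided by the theory of symmetric hyperbolic systems \cite{Kato,Majda}. Makino--Ukai--Kawashima \cite{MUK} included vacuum by using
\[
n=\rho^\kappa/\kappa
\]
as an unknown, which turns \eqref{euler} into
\begin{equation}\label{sym}
\begin{cases}
\pa_tn+u\cdot\nabla n+\kappa n\dive u=0,\\[3pt]
\pa_tu+u\cdot\nabla u+\kappa n\nabla n=0 .
\end{cases}
\end{equation}
Serre \cite{Serre97} and Grassin \cite{Grassin} compared $u$ with the free flow. They obtained global solutions for small $\eps$ under the spectral condition
\begin{equation}\label{GS}
\inf_{a\in\R^d}\operatorname{dist}\big(\Sp(\nabla u_0(a)),(-\infty,0]\big)>0 .
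\end{equation}
We refer to Blanc--Danchin--Ducomet--Ne\v{c}asov\'a \cite{BDDN} for self-consistent forces, and to Had\v{z}i\'c--Jang \cite{HJ} for expanding flows with a physical vacuum.

It is natural to ask what happens when \eqref{GS} fails. In one dimension, compression of a Riemann invariant is necessary and sufficient for breakdown; see Lax \cite{Lax}, Chen--Pan--Zhu \cite{CPZ} and Chen--Chen--Zhu \cite{CCZ}. In several dimensions, Sideris \cite{Sideris} proved breakdown under integral conditions, and obstructions located in the vacuum were found in \cite{MUK,ChaeHa,Serre15}. Shock formation has been established for small perturbations of constant states and for data close to simple waves, by Christodoulou \cite{Chris}, Luk--Speck \cite{LS} and Buckmaster--Shkoller--Vicol \cite{BSV}, among others. Klainerman--Wang--Yang--Yu \cite{KWYY} recently determined the asymptotic lifespan of all small, compactly supported, irrotational perturbations of a constant state in three dimensions. That is a low Mach number regime, opposite to \eqref{data}.

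The closest work we know is the preprint of Ghoshal--Jana \cite{GJ}. It asserts that the lifespan is finite if $\nabla u_0$ is symmetric and has a negative eigenvalue at some point, under a Sobolev smallness condition that holds for small $\eps$. It also contains a criterion for two particles heading for a collision, conditional on bounds for the solution itself. It does not determine the lifespan, and it does not cover velocities whose vorticity vanishes nowhere. Our proofs are independent of \cite{GJ}.

The main difficulty is that $\eps\to0$ is a singular limit near $t=T_*$. The density becomes large in a thin layer, the pressure there is comparable to the inertia, and it could conceivably turn the particles back smoothly. The flow in this layer is not close to a simple wave, and Riemann invariants are not available. We give two arguments that need no pointwise information inside the layer. The first is variational and applies to irrotational flows. The second follows individual particles up to the edge of the layer and allows vorticity.

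We write $C_b^\infty$ for the smooth functions that are bounded together with all derivatives, $H^\infty=\bigcap_mH^m$, $B_r$ for the open ball of radius $r$ about the origin, and $(\nabla u)_{ij}=\pa_ju^i$. Matrices carry the Euclidean norm. Constants $C,c>0$ may change from line to line and never depend on $\eps$, except where this is said. The standing assumption is
\begin{itemize}
\item[$(\mathrm A_0)$] $n_0:=\rho_0^\kappa/\kappa\in C_b^\infty(\R^d)$ and $\nabla u_0\in C_b^\infty(\R^d)$.
\end{itemize}

\begin{definition}
A \emph{regular solution} of \eqref{euler}--\eqref{data} on $[0,T]$ is a pair $(n,u)$ such that
\begin{itemize}
\item[(A)] $(n,u)\in C^\infty([0,T]\times\R^d)$ solves \eqref{sym} with data $(\eps n_0,u_0)$;
\item[(B)] $n$ and $\nabla u$ are bounded on $[0,T]\times\R^d$.
\end{itemize}
The \emph{lifespan} $T_\eps$ is the supremum of the times $T$ for which a regular solution exists.
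\end{definition}

Our first result gives the limit of the lifespan for irrotational data, with no assumption on the structure of the caustic.

\begin{theorem}\label{thm1}
Assume $(\mathrm A_0)$. Then $\liminf_{\eps\to0}T_\eps\ge T_*$. If moreover $u_0=\nabla\phi$ and $\int\rho_0(1+|x|^2)\rmd x<\infty$, then
\[
\lim_{\eps\to0}T_\eps=T_* .
\]
In particular, if $T_\eps=\infty$ along a sequence $\eps\to0$, then $\phi$ is convex.
\end{theorem}

The second result allows vorticity and gives the rate. When $T_*<\infty$, put $\CC=\{a:J(T_*,a)=0\}$. We call the first caustic \emph{simple} if
\begin{itemize}
\item[$(\mathrm A_1)$] $T_*<\infty$, and $J(t,a)\ge c_0(T_*-t)$ on $[0,T_*]\times\R^d$ for some $c_0>0$.
\end{itemize}
Then $\pa_tJ(T_*,a)\le-c_0$ on $\CC$, so $0$ is an algebraically simple eigenvalue of $D(T_*,a)$ there. We call $a_*\in\CC$ a \emph{cusp point} if $e^\top\nabla^2J(T_*,a_*)e>0$, where $e$ spans the kernel of $D(T_*,a_*)$.

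\begin{theorem}\label{thm2}
Assume $(\mathrm A_0)$ and $(\mathrm A_1)$, and let $\eps$ be sufficiently small.
\begin{itemize}
\item[(1)] One has $T_\eps\ge T_*-C\eps^{2/\gamma}$.
\item[(2)] If $\CC$ is nonempty and bounded, then $T_\eps\to T_*$ as $\eps\to0$.
\item[(3)] If $\CC$ contains a cusp point, then
\[
|T_\eps-T_*|\le C\eps^{2/\gamma}.
\]
\item[(4)] For every $d\ge1$ and $1<\gamma<3$, there are data as in \textup{(3)} with $T_\eps\ge T_*+c\eps^{2/\gamma}$.
\end{itemize}
\end{theorem}

The last result is a converse to the Grassin--Serre theorem.

\begin{theorem}\label{thm3}
Let $0\le n_0\in C_c^\infty(\R^d)$ and $u_0(x)-Q_\infty x\in H^\infty$, where $Q_\infty$ is a constant matrix with no eigenvalue in $(-\infty,0]$. The following are equivalent.
\begin{itemize}
\item[(1)] The spectral condition \eqref{GS} holds.
\item[(2)] For every sufficiently small matrix $M$, the data $(\eps n_0,u_0+Mx)$ have infinite lifespan for all sufficiently small $\eps$.
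\end{itemize}
\end{theorem}

\begin{remark}\label{rem-simple}
Condition $(\mathrm A_1)$ holds if $T_*<\infty$, $J$ has a positive lower bound on $[0,T_*]\times\{|a|\ge R\}$ for some $R$, and $-1/T_*$ is an algebraically simple eigenvalue of $\nabla u_0(a)$ for each $a\in\CC$. Indeed, $\pa_tJ\le-c$ near the compact set $\{T_*\}\times\CC$, one has $J(T_*,\cdot)\ge0$, and $J\ge c$ on the rest of $[0,T_*]\times\R^d$. The cusp condition is a nondegeneracy in one direction only, since $\nabla^2J(T_*,\cdot)\ge0$ on $\CC$. It describes the birth of a Zel'dovich pancake \cite{Zel}.
\end{remark}

\begin{remark}
We do not determine the lifespan of an individual rotational flow whose first caustic comes from a multiple eigenvalue. Nor do we decide whether $T_\eps=\infty$ when $T_*=\infty$ but \eqref{GS} fails. The theorems locate the breakdown in time and do not describe the singularity.
\end{remark}

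In \S2 we rewrite the system in coordinates attached to the free flow and explain the proofs. The main estimate is proved in \S3 and gives the lower bounds in \S4. The upper bounds for irrotational and rotational data occupy \S5 and \S6. Theorem \ref{thm3} is proved in \S7, and the appendix collects the known results that we use.

\section{Reformulation and main ideas}

\subsection{Reformulation around the free flow}
Let $(n,u)$ be a regular solution. Define its flow by $\dot X=u(t,X)$, $X(0,a)=a$. Since $\nabla u$ is bounded, $X(t,\cdot)$ is a smooth diffeomorphism of $\R^d$. In terms of the enthalpy $h=\kappa n^2/2=\rho^{\gamma-1}/(\gamma-1)$,
\begin{equation}\label{flow}
\ddot X=-\nabla h(t,X),\qquad n(t,X)=\eps n_0\,(\det\nabla X)^{-\kappa}.
\end{equation}
Thus $n\ge0$ and $\rho(t,X)\det\nabla X=\rho(0,\cdot)$. Moreover $p\in C^1$ and $\nabla p=\rho\nabla h$. It follows that \eqref{euler} and the local conservation of energy hold in the sense of distributions.

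Given a smooth curve $\xi$ with $\xi(0)=\dot\xi(0)=0$, set
\[
N(t,a)=n\big(t,Y_t(a)+\xi(t)\big),\qquad w(t,a)=u\big(t,Y_t(a)+\xi(t)\big)-u_0(a)-\dot\xi(t).
\]
These functions make sense whether or not $Y_t$ is injective. Where $J>0$, put
\[
A=D^{-1},\qquad G=(\nabla u_0)A,\qquad \pa_{x_i}=\sum_jA_{ji}\pa_{a_j},
\]
and
\[
F=w\cdot\nabla_xN+\kappa N\dive_xw,\qquad f=w\cdot\nabla_xw+\kappa N\nabla_xN .
\]
Then \eqref{sym} becomes
\begin{equation}\label{Nw}
\pa_tN+\kappa(\tr G)N=-F,\qquad \pa_tw+Gw=-f-\ddot\xi,\qquad (N,w)|_{t=0}=(\eps n_0,0).
\end{equation}
We use \eqref{Nw} in two forms. First, $U=(N,w)$ solves the symmetric system
\begin{equation}\label{Usys}
\pa_tU+\sum_j\mathcal M^j(A,U)\pa_{a_j}U+\mathcal B_0U=(0,-\ddot\xi),
\end{equation}
where, with $e_i$ the coordinate vectors,
\[
\mathcal M^j(A,U)=\sum_iA_{ji}\begin{pmatrix}w^i&\kappa Ne_i^\top\\ \kappa Ne_i&w^iI\end{pmatrix},\qquad
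\mathcal B_0=\begin{pmatrix}\kappa\tr G&0\\0&G\end{pmatrix}.
\]
Second, since $\tr G=\pa_tJ/J$ and $DG=\pa_tD$,
\begin{equation}\label{ode}
\pa_t(J^\kappa N)=-J^\kappa F,\qquad \pa_t(Dw)=-D(f+\ddot\xi).
\end{equation}

\subsection{Main ideas}
At a time $\sigma$ before a cusp forms, the compressed region has width $\sigma^{1/2}$ in the labels. Across it the velocity varies by $\sigma^{1/2}$, while the sound speed is $\eps\sigma^{-\kappa}$. The ratio of the latter to the former is
\[
\delta=\eps\sigma^{-\gamma/2},
\]
and this is the origin of the time scale $\eps^{2/\gamma}$. The proofs have three parts.
\begin{itemize}
\item While $\delta$ is small, a ball of labels of radius $r\sigma^{1/2}$ shrinks faster than sound can enter it, so we can estimate the solution there alone (\S3). The shrinking damps high derivatives, and \eqref{ode} controls the solution itself. The combination of damping at high order, estimates along curves at low order and a modulated center is borrowed from the self-similar analysis of shocks in \cite{BSV}.
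\item For irrotational data, the velocity potential is a subsolution of the Hamilton--Jacobi equation of free particles, because $h\ge0$. The classical Hopf--Lax inequality then bounds the lack of convexity of the initial potential by the integral of $h$ along a path. Serre's compensated integrability \cite{Serre18} shows that this integral is small on average (\S5).
\item For a simple caustic, there are two free particles that collide shortly after $T_*$, although neither has met the caustic. The estimate of \S3 applies to both of them, and this contradicts the injectivity of $X(t,\cdot)$ (\S6).
\end{itemize}

\section{Uniform estimates along a particle path}

Let $\Lambda\ge1$ and $t_1,\tau>0$, and put
\[
\sigma(t)=\tau+t_1-t,\qquad \delta(t)=\eps\sigma(t)^{-\gamma/2}.
\]
A label $a_0$ is called \emph{$(\Lambda,t_1,\tau)$-admissible} if
\begin{equation}\label{adm}
J(t,a_0)\ge\sigma(t)/\Lambda,\qquad |\nabla J(t,a_0)|^2\le\Lambda J(t,a_0)\qquad\text{for }0\le t\le t_1 .
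\end{equation}
We do not require $t_1<T_*$. Taking $t=0$ shows that $\sigma\le\Lambda$ and $t_1\le\Lambda$. In this section constants depend only on $\Lambda,d,\gamma$ and on upper bounds for finitely many derivatives of $n_0$ and $\nabla u_0$.

\begin{proposition}\label{tube}
There are $\delta_0>0$ and $C$ with the following property. Suppose that $a_0$ is $(\Lambda,t_1,\tau)$-admissible, that $\eps\tau^{-\gamma/2}\le\delta_0$, and that $(n,u)$ is a regular solution on $[0,t_2]$ with $t_2\le t_1$. Then for $0\le t\le t_2$,
\begin{gather}
n\le C\eps\sigma^{-\kappa},\qquad |\nabla n|+|\nabla u|\le C\sigma^{-1}\qquad\text{at }(t,X(t,a_0)),\label{t1}\\
|\ddot X|\le C\eps^2\sigma^{-\gamma-1/2},\qquad|\nabla\ddot X|\le C\eps^2\sigma^{-\gamma-1},\qquad |(\nabla X)^{-1}|\le C\sigma^{-1}\qquad\text{at }(t,a_0).\label{t2}
\end{gather}
\end{proposition}

\subsection{Estimates of the coefficients}
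Let $\Omega_t=\{a:|a-a_0|\le r\sigma(t)^{1/2}\}$. These balls decrease with $t$.

\begin{lemma}\label{coef}
There is $r>0$ such that, for $0\le t'\le t\le t_1$ and $a\in\Omega_t$,
\begin{gather}
J(t,a)\ge\frac{\sigma(t)}{2\Lambda},\qquad |\nabla^jA(t,a)|+|\nabla^jG(t,a)|\le C_j\sigma(t)^{-1-j/2}\quad(j\ge0),\label{c1}\\
\frac{J(t',a)}{J(t,a)}+|A(t,a)D(t',a)|\le C\frac{\sigma(t')}{\sigma(t)}.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
For $t\le\Lambda$, the entries of $D$ are bounded in $C_b^\infty$. By \eqref{adm}, $\sigma^{1/2}|\nabla J(t,a_0)|\le\Lambda J(t,a_0)$. Taylor's formula therefore gives
\[
|J(t,a)-J(t,a_0)|\le(\Lambda r+C\Lambda r^2)J(t,a_0)\le\tfrac12J(t,a_0)\qquad\text{on }\Omega_t,
\]
if $r$ is small. This is the first bound in \eqref{c1}. It follows that $|\nabla^jJ|\le C_jJ\sigma^{-j/2}$ on $\Omega_t$. For $j=1$ we use $|\nabla J(t,a)|\le|\nabla J(t,a_0)|+C\sigma^{1/2}$, and for $j\ge2$ we use $\sigma^{j/2}\le C_j\sigma\le C_jJ$. Hence $|\nabla^j(1/J)|\le C_j\sigma^{-1-j/2}$, and \eqref{c1} follows from $A=J^{-1}\operatorname{adj}D$. Finally,
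\[
J(t',a)\le J(t,a)+C(t-t'),\qquad A(t,a)D(t',a)=I-(t-t')A(t,a)\nabla u_0(a).
\]
Since $\sigma(t')=\sigma(t)+t-t'$, these imply \eqref{c2}.
\end{proof}

\subsection{Proof of Proposition \ref{tube}}
Choose $\xi(t)=X(t,a_0)-Y_t(a_0)$ in \S2.1. Then
\begin{equation}\label{center}
w(t,a_0)=0,\qquad \ddot\xi(t)=\ddot X(t,a_0)=-f(t,a_0).
\end{equation}
Introduce
\[
s=\log\frac{\sigma(0)}{\sigma(t)},\qquad z=\frac{a-a_0}{\sigma^{1/2}}\in \overline{B_r},\qquad U(t,a)=\eps\sigma^{-\kappa}V(s,z).
\]
Because $\kappa+\frac12=\frac\gamma2$, the system \eqref{Usys} becomes
\begin{equation}\label{Vsys}
\pa_sV+\tfrac12z\cdot\nabla V+\mathcal BV+\delta\sum_j\mathcal M^j(\sigma A,V)\pa_{z_j}V=g(s),\qquad \mathcal B=\kappa I+\sigma\mathcal B_0,
\end{equation}
where $g$ does not depend on $z$. By \eqref{c1}, all $z$-derivatives of $\sigma A$ and $\mathcal B$ are bounded. Let $\Lambda_1$ be the resulting bound for $|\mathcal B|$, and fix an integer
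\[
k\ge d/2+2\Lambda_1+4 .
\]
Norms of $V$ are taken over $B_r$. Initially $\|V(0)\|_{H^k}\le C$. We make the bootstrap assumption
\begin{equation}\label{boot}
\|V\|_{H^k}\le K
\end{equation}
on an initial time interval, with $K\ge1$ to be chosen and $K^3\delta_0\le1$. Note that $\delta(t)\le\delta_0$ and $\|V\|_{C^2}\le CK$. The constants in Steps 1 and 2 do not depend on $K$.

\smallskip
\emph{Step 1. The maximum norm.} By \eqref{boot} and \eqref{c1}, on $\Omega_t$ we have
\begin{equation}\label{Ff}
|F|+|f|\le CK^2\eps^2\sigma^{-\gamma-1/2}=CK^2\eps\delta\sigma^{-\kappa-1},\qquad |\nabla_af|\le CK^2\eps^2\sigma^{-\gamma-1}.
\end{equation}
Fix $a\in\Omega_t$, so that $a\in\Omega_{t'}$ for all $t'\le t$. Integrate the first equation in \eqref{ode}. Using \eqref{c2} and $\int_0^t\delta\sigma^{-1}\rmd t'\le2\delta(t)/\gamma$, we obtain
\[
|N(t,a)|\le C\eps\sigma(t)^{-\kappa}+CK^2\eps\int_0^t\Big(\frac{\sigma(t')}{\sigma(t)}\Big)^{\kappa}\delta(t')\sigma(t')^{-\kappa-1}\rmd t'
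\le C\eps\sigma(t)^{-\kappa}\big(1+K^2\delta(t)\big).
\]
By \eqref{center}, the second equation in \eqref{ode} gives
\[
w(t,a)=-\int_0^tA(t,a)D(t',a)\big(f(t',a)-f(t',a_0)\big)\rmd t' .
\]
As $|a-a_0|\le r\sigma(t)^{1/2}$ and $\gamma>1$, it follows that
\[
|w(t,a)|\le CK^2\eps^2\sigma(t)^{-1/2}\int_0^t\sigma(t')^{-\gamma}\rmd t'\le CK^2\eps^2\sigma(t)^{1/2-\gamma}=CK^2\delta(t)\,\eps\sigma(t)^{-\kappa}.
\]
Since $K^2\delta\le1$, we conclude that $\|V\|_{L^\infty}\le C$.

\smallskip
\emph{Step 2. The highest derivatives.} Let $\mathcal E=\sum_{|\alpha|=k}\|\pa^\alpha V\|_{L^2}^2$. Apply $\pa^\alpha$ to \eqref{Vsys} with $|\alpha|=k$, which removes $g$. Multiply by $\pa^\alpha V$ and integrate over $B_r$. We have $\pa^\alpha(z\cdot\nabla V)=z\cdot\nabla\pa^\alpha V+k\pa^\alpha V$, and the matrices $\mathcal M^j$ are symmetric. Integration by parts and Lemma \ref{sob} yield
\begin{multline*}
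\frac12\frac{\mathrm d\mathcal E}{\mathrm ds}+\Big(\frac k2-\frac d4-\Lambda_1\Big)\mathcal E+\Big(\frac r4-C\delta K\Big)\sum_{|\alpha|=k}\int_{\pa B_r}|\pa^\alpha V|^2\\
\le C\|V\|_{H^{k-1}}\mathcal E^{1/2}+C\delta K^3 .
\end{multline*}
The first term on the right comes from $[\pa^\alpha,\mathcal B]V$. The second comes from $[\pa^\alpha,\mathcal M^j]\pa_{z_j}V$ and $\pa_{z_j}\mathcal M^j$. The coefficient of $\mathcal E$ on the left is at least $2$, and the boundary term is nonnegative if $C\delta_0K\le r/4$. By Lemma \ref{sob} again, $C\|V\|_{H^{k-1}}\le\frac12\mathcal E^{1/2}+C'\|V\|_{L^\infty}$. Therefore
\[
\frac{\mathrm d\mathcal E}{\mathrm ds}+2\mathcal E\le C\big(\|V\|_{L^\infty}^2+\delta K^3\big)\le C .
\]
Together with Step 1, this gives $\|V\|_{H^k}\le C_1$, where $C_1\ge1$ is independent of $K$. Take $K=2C_1$ and then $\delta_0$ small. By continuity, \eqref{boot} holds up to the time $t_2$.

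\smallskip
\emph{Step 3. The estimates at the center.} We now have
\[
|U|\le C\eps\sigma^{-\kappa},\qquad |\nabla_aU|\le C\delta,\qquad |\nabla_xU|\le C\delta\sigma^{-1}.
\]
Since $\nabla u=G+\nabla_xw$, this proves \eqref{t1}. The bound for $\ddot X$ follows from \eqref{center} and \eqref{Ff}. Next, put $P=\nabla X(t,a_0)$ and $\mathcal R=A(t,a_0)P$. From $\dot P=(\nabla u_0+\nabla_aw)AP$ we find
\[
\dot{\mathcal R}=A(\nabla_aw)\mathcal R,\qquad \mathcal R(0)=I,\qquad \int_0^t|A\nabla_aw|\rmd t'\le C\int_0^t\frac\delta\sigma\rmd t'\le C .
\]
Hence $|\mathcal R|+|\mathcal R^{-1}|\le C$, and $|P^{-1}|=|\mathcal R^{-1}A|\le C/\sigma$. Finally, \eqref{flow} gives $\ddot P=-\nabla_a(\kappa N\nabla_xN)\mathcal R$, which is bounded by $C\eps^2\sigma^{-\gamma-1}$ as in \eqref{Ff}. This proves \eqref{t2}. \qed

\section{Lower bounds for the lifespan}

\begin{lemma}\label{exist}
Let $t_1<T_*$, and suppose that every label is $(\Lambda,t_1,\tau)$-admissible. There is $\delta_0'>0$, independent of $t_1$ and $\tau$, such that a regular solution exists on $[0,t_1]$ whenever $\eps\tau^{-\gamma/2}\le\delta_0'$.
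\end{lemma}

\begin{proof}
For $t\le t_1$ the matrix $A$ is bounded, so $Y_t$ is a diffeomorphism of $\R^d$ by Hadamard's theorem. We take $\xi=0$, and then the coefficients of \eqref{Usys} belong to $C_b^\infty([0,t_1]\times\R^d)$.

Let $\chi\in C_c^\infty$ be nonnegative and equal to $1$ on $B_1$, and replace $n_0$ by $n_0\chi(\cdot/R)$ with $R\ge1$. These functions are bounded in $C_b^\infty$ uniformly in $R$. Let $\delta_0'$ be a common threshold for them in Proposition \ref{tube}. Lemma \ref{local} gives a maximal smooth solution $U_R$ of \eqref{Usys}, which defines a regular solution on each closed interval of existence. Apply \eqref{t1} to every label. Since $X(t,\cdot)$ is onto, $n$, $\nabla n$ and $\nabla u$ are bounded independently of $R$ and of the interval. The same is then true of $N$ and $\nabla_aU_R$, and also of $w$ by \eqref{Nw} and Gr\"onwall's inequality. Hence $U_R$ exists on $[0,t_1]$.

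These bounds give a propagation speed $c_1$ independent of $R$. By Lemma \ref{local}, $U_{R'}=U_R$ for $R'\ge R$ and $|a|<R-c_1t$. The limit as $R\to\infty$ is therefore smooth and bounded in $W^{1,\infty}$, and it defines the required regular solution.
\end{proof}

If $t_1<T_*$ is fixed, every label is $(\Lambda,t_1,1)$-admissible for $\Lambda$ large. Lemma \ref{exist} then gives $T_\eps\ge t_1$ for small $\eps$, which is the first assertion of Theorem \ref{thm1}.

Now assume $(\mathrm A_1)$. For $t\le T_*$, the function $J(t,\cdot)$ is nonnegative on $\R^d$ and has bounded second derivatives. Minimizing its quadratic Taylor majorant gives Glaeser's inequality
\begin{equation}\label{glaeser}
|\nabla J(t,a)|^2\le CJ(t,a)\qquad\text{on }[0,T_*]\times\R^d .
\end{equation}
Consequently,
\begin{equation}\label{alladm}
\text{every label is $(\Lambda,T_*-\tau,\tau)$-admissible, with $\Lambda$ independent of $\tau\in(0,T_*)$.}
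\end{equation}
Lemma \ref{exist} with $\tau=(\eps/\delta_0')^{2/\gamma}$ proves Theorem \ref{thm2}(1).

\section{Upper bound for irrotational data}

In this section $u_0=\nabla\phi$, and $(n,u)$ is a regular solution on $[0,T]$. We first derive a necessary condition for its existence, valid for every $\eps$.

\begin{lemma}\label{hopf}
For all $a,y\in\R^d$,
\begin{equation}\label{gap}
\Psi(a,y):=\phi(a)-\frac{\phi(a+y)+\phi(a-y)}2-\frac{|y|^2}{2T}\le\int_0^Th(t,X(t,a))\rmd t=:\mathcal H(a).
\end{equation}
\end{lemma}

\begin{proof}
Define $\Phi$ on $[0,T]\times\R^d$ by
\[
\Phi(t,X(t,a))=\phi(a)+\int_0^t\Big(\tfrac12|\dot X|^2-h(t',X)\Big)\rmd t' .
\]
By \eqref{flow}, the quantity $\dot X\cdot\pa_{a_j}X-\pa_{a_j}[\Phi(t,X)]$ is independent of $t$, and it vanishes initially. Hence $u=\nabla\Phi$, and
\[
\pa_t\Phi+\tfrac12|\nabla\Phi|^2=-h\le0 .
\]
Along a line with velocity $v$, the derivative of $\Phi$ is thus at most $v\cdot u-|u|^2/2\le|v|^2/2$. This gives the Hopf--Lax inequality (cf. \cite[\S3.3]{Evans})
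\[
\Phi(T,x)\le\phi(b)+\frac{|x-b|^2}{2T}\qquad\text{for all }x,b\in\R^d .
\]
For $x=X(T,a)$, the definition of $\Phi$ and the Cauchy--Schwarz inequality give
\[
\Phi(T,x)\ge\phi(a)+\frac{|x-a|^2}{2T}-\mathcal H(a).
\]
Take $b=a+y$ and $b=a-y$, and average the two resulting inequalities. The terms containing $x$ cancel, and \eqref{gap} follows.
\end{proof}

The next lemma shows that the right side of \eqref{gap} is small on average.

\begin{lemma}\label{mean}
If $\int\rho_0(1+|x|^2)\rmd x<\infty$, then
\[
\int_{\R^d}\rho_0(a)\mathcal H(a)\rmd a\le C(T\eps^2)^{1/(1+d(\gamma-1))},
\]
where $C$ depends only on $d,\gamma,\rho_0$ and $u_0$.
\end{lemma}

\begin{proof}
With constants that depend on the solution, we have $|u|\le C(1+|x|)$ and $|X(t,a)|\le C(1+|a|)$. Hence $\rho(1+|x|^2)$, and with it the energy density, is bounded in $L^1$ on $[0,T]$. Test the local energy identity with $\chi(x/R)$. The flux term is bounded by a constant times the energy in $\{|x|\ge R\}$, so its time integral vanishes as $R\to\infty$. Thus mass and energy are conserved.

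Let $m=\eps^{1/\kappa}$. The mass and the energy are at most $Cm$, where $C$ now depends only on the data. In particular $\|\rho u(t)\|_{L^1}\le Cm$. Lemma \ref{serre} gives
\[
\int_0^T\!\!\int\rho^{\gamma+1/d}\rmd x\rmd t\le Cm^{1+1/d}.
\]
By H\"older's inequality with $\theta=d(\gamma-1)/(1+d(\gamma-1))$,
\[
m\int\rho_0\mathcal H\rmd a=\frac1{\gamma-1}\int_0^T\!\!\int\rho^\gamma\rmd x\rmd t\le C\big(m^{1+1/d}\big)^\theta(Tm)^{1-\theta}.
\]
Divide by $m$ and note that $m^{\theta/d}=\eps^{2(1-\theta)}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm1}]
Since $\nabla u_0=\nabla^2\phi$ is symmetric,
\[
\frac1{T_*}=\max\Big\{0,\ \sup_{a\in\R^d,\ |e|=1}\big(-e^\top\nabla^2\phi(a)e\big)\Big\}.
\]
In particular $T_*=\infty$ exactly when $\phi$ is convex, and nothing is left to prove in that case. Otherwise fix $T>T_*$. There are $a_0$ and a unit vector $e$ with $e^\top\nabla^2\phi(a_0)e<-1/T$. By Taylor's formula, $\Psi(a_0,y)>0$ for a small multiple $y$ of $e$.

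Suppose that a regular solution exists on $[0,T]$. If $\rho_0(a_0)=0$, then $\mathcal H(a_0)=0$ by \eqref{flow}, which contradicts \eqref{gap}. If $\rho_0(a_0)>0$, Lemmas \ref{hopf} and \ref{mean} give
\[
0<\int\rho_0(a)\max\{\Psi(a,y),0\}\rmd a\le C(T\eps^2)^{1/(1+d(\gamma-1))}.
\]
The integral does not depend on $\eps$, so this fails for small $\eps$. Hence $\limsup T_\eps\le T$ for every $T>T_*$.
\end{proof}

\section{Upper bounds for data with vorticity}

Throughout this section $(\mathrm A_1)$ is assumed. We use the injectivity of the flow in the following form.

\begin{lemma}\label{inj}
Let $\Theta$ be a diffeomorphism of $\R^d$, let $0<R\le|a_+-a_-|$, and suppose that $|(\nabla\Theta)^{-1}|\le L$ on $a_++B_R$. Then $R\le L|\Theta(a_+)-\Theta(a_-)|$.
\end{lemma}

\begin{proof}
The preimage of the segment from $\Theta(a_+)$ to $\Theta(a_-)$ is a curve from $a_+$ to $a_-$. Its part up to the first exit from $a_++B_R$ has length at least $R$ and at most $L|\Theta(a_+)-\Theta(a_-)|$.
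\end{proof}

\subsection{Convergence of the lifespan}
We prove Theorem \ref{thm2}(2). Choose $R$ with $\CC\subset B_R$, and fix $a_*\in\CC$. Recall that $\pa_tJ(T_*,\cdot)<0$ on the compact set $\CC$. Hence there are $\tau_0>0$ and an open neighborhood $\mathcal O$ of $\CC$ such that, for $T_*\le t\le T_*+\tau_0$,
\[
\pa_tJ(t,\cdot)<0\ \text{ on }\mathcal O,\qquad J(t,\cdot)>0\ \text{ on }\overline{B_R}\setminus\mathcal O .
\]
For $t_1\in(T_*,T_*+\tau_0]$ it follows that $J(t_1,a_*)<0$, and that
\begin{equation}\label{precaustic}
a\in B_R,\ J(t_1,a)>0\quad\Longrightarrow\quad J(t,a)>0\ \text{ for }0\le t\le t_1 .
\end{equation}

We claim that $Y_t(a_*)\notin Y_t(\pa B_R)$ for $0\le t\le T_*$. For $t<T_*$ this holds because $Y_t$ is injective. Suppose that $Y_{T_*}(b)=Y_{T_*}(a_*)$ with $b\in\pa B_R$. As $J(T_*,b)>0$, the implicit function theorem gives points $b(t)$ near $b$ with $Y_t(b(t))=Y_t(a_*)$ for $t$ slightly below $T_*$. This contradicts injectivity and proves the claim. After decreasing $\tau_0$, the claim holds for $t\le T_*+\tau_0$.

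Fix $t_1\in(T_*,T_*+\tau_0]$. By homotopy invariance of the degree, $\deg(Y_{t_1},B_R,y)=1$ for $y$ near $Y_{t_1}(a_*)$. Each such $y$ has a preimage near $a_*$ at which $J(t_1,\cdot)<0$. By Sard's theorem we may take $y$ to be a regular value, and it then has at least two preimages with positive Jacobian. We obtain $a_+\ne a_-$ in $B_R$ with
\[
Y_{t_1}(a_+)=Y_{t_1}(a_-),\qquad J(t_1,a_\pm)>0 .
\]
By \eqref{precaustic} and compactness, there are $0<\eta\le|a_+-a_-|$ and $\Lambda$ such that $a_-$ and all labels in $a_++B_\eta$ are $(\Lambda,t_1,1)$-admissible.

Suppose that $\eps$ is small and that a regular solution exists on $[0,t_1]$. By \eqref{t2},
\[
|X(t_1,a_\pm)-Y_{t_1}(a_\pm)|\le C\eps^2,\qquad |(\nabla X(t_1,\cdot))^{-1}|\le C\ \text{ on }a_++B_\eta .
\]
Lemma \ref{inj} gives $\eta\le C\eps^2$, which is false for small $\eps$. Thus $\limsup T_\eps\le t_1$. Let $t_1\downarrow T_*$ and use Theorem \ref{thm2}(1). \qed

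\subsection{The rate of convergence at a cusp}
We prove Theorem \ref{thm2}(3). Let $a_*$ be a cusp point, and put
\[
\mu=-\pa_tJ(T_*,a_*)>0,\qquad \beta=e^\top\nabla^2J(T_*,a_*)e>0,\qquad t_0=T_*-\tau,\qquad t_1=T_*+\tau .
\]
Here $\tau>0$ is small, and the constants below do not depend on it. Since $J(T_*,\cdot)\ge0$, we have $\nabla J(T_*,a_*)=0$.

\begin{lemma}\label{pair}
For small $\tau$ there are labels $a_\pm$ such that
\[
Y_{t_1}(a_+)=Y_{t_1}(a_-),\quad |a_\pm-a_*|\le C\tau^{1/2},\quad |a_+-a_-|\ge c\tau^{1/2},\quad J(t_1,a_\pm)=2\mu\tau+O(\tau^{3/2}).
\]
\end{lemma}

\begin{proof}
The zero eigenvalue of $D(T_*,a_*)$ is algebraically simple, so $\R^d$ is the direct sum of the kernel and the range. Translate so that $a_*=0$. Use the same linear coordinates in source and target, with $e=e_1$ and with range $\{a_1=0\}$. Write $a=(a_1,a')$ and $Y=(Y^1,Y')$. Then $j:=\det\pa_{a'}Y'$ has a nonzero value $j_0$ at $(T_*,0)$.

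By the implicit function theorem, the equation $Y_t'(a)=Y_t'(0)$ defines a curve $a(t,\theta)=(\theta,a'(t,\theta))$ for $(t,\theta)$ near $(T_*,0)$. It satisfies $a(t,0)=0$ and $\pa_\theta a(T_*,0)=e$. For $\ell(t,\theta)=Y_t^1(a(t,\theta))-Y_t^1(0)$, the Schur complement formula gives $\pa_\theta\ell=J/j$. Take $t=t_1$ and $\theta=\tau^{1/2}\vartheta$, with $\vartheta$ in a bounded interval. Then $a=\tau^{1/2}\vartheta e+O(\tau)$, and Taylor's formula yields
\[
J(t_1,a)=\tau\Big(\frac\beta2\vartheta^2-\mu+O(\tau^{1/2})\Big),\qquad
\ell=\frac{\tau^{3/2}}{j_0}\Big(\frac\beta6\vartheta^3-\mu\vartheta+O(\tau^{1/2})\Big).
\]
Thus $\ell$ vanishes at two points $\vartheta_\pm=\pm\sqrt{6\mu/\beta}+O(\tau^{1/2})$. The corresponding labels have the stated properties.
\end{proof}

For $|a-a_*|\le C\tau^{1/2}$ and $t_0\le t\le t_1$ we have
\begin{equation}\label{near}
|\nabla J(t,a)|\le C\tau^{1/2},\qquad \pa_tJ(t,a)<0 .
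\end{equation}
Hence there is a fixed $\eta>0$, with $\eta\tau^{1/2}\le|a_+-a_-|$, such that $J(t_1,\cdot)\ge\mu\tau$ on the set
\[
S=\{a_-\}\cup\big(a_++B_{\eta\tau^{1/2}}\big).
\]
Every label in $S$ is $(\Lambda,t_1,\tau)$-admissible, with $\Lambda$ independent of $\tau$. To see this, note that $\sigma(t)=T_*+2\tau-t$. On $[t_0,t_1]$ we have $\sigma\le3\tau$, and \eqref{near} gives $J\ge\mu\tau$ and $|\nabla J|^2\le C\tau$. On $[0,t_0]$ we have $\sigma\le3(T_*-t)$, and we use $(\mathrm A_1)$ and \eqref{glaeser}.

Let $\delta_1>0$ be a small constant and set $\tau=(\eps/\delta_1)^{2/\gamma}$, so that $\eps^2\tau^{-\gamma}=\delta_1^2$. Suppose that a regular solution exists on $[0,t_1]$, and let $Z=X-Y$. Then $Z=\dot Z=0$ at $t=0$, and $\ddot Z=\ddot X$. By \eqref{alladm}, Proposition \ref{tube} applies to \emph{all} labels up to the time $t_0$. Integrating the bound for $\nabla\ddot X$, and using $\gamma>1$, we get
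\[
|\nabla\dot Z(t_0,\cdot)|\le C\delta_1^2,\qquad|\nabla Z(t_0,\cdot)|\le C\delta_1^2\tau\qquad\text{on }\R^d .
\]
Proposition \ref{tube} also applies to the labels in $S$ up to the time $t_1$, and gives
\[
|\ddot Z(t,a_\pm)|\le C\delta_1^2\tau^{-1/2}\ \text{ on }[t_0,t_1],\qquad |(\nabla X(t_1,\cdot))^{-1}|\le C\tau^{-1}\ \text{ on }S .
\]
Expand $Z$ in time about $t_0$ and use $|a_+-a_-|\le C\tau^{1/2}$. This yields
\[
|X(t_1,a_+)-X(t_1,a_-)|=|Z(t_1,a_+)-Z(t_1,a_-)|\le C\delta_1^2\tau^{3/2}.
\]
Lemma \ref{inj} now gives $\eta\le C\delta_1^2$, which is false if $\delta_1$ is small enough. Hence $T_\eps\le T_*+(\eps/\delta_1)^{2/\gamma}$ for small $\eps$. Together with Theorem \ref{thm2}(1), this proves (3). \qed

\subsection{Optimality of the exponent}
We prove Theorem \ref{thm2}(4) by the classical hodograph method. Let $\rho_0\equiv1$ and $u_0=(q_0(a_1),0,\dots,0)$, where $q_0$ is the inverse of $q\mapsto-q-q^3/3$. Then $J=1-t/(1+q_0^2)$. So $T_*=1$, conditions $(\mathrm A_0)$ and $(\mathrm A_1)$ hold, and $a=0$ is a cusp point.

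We look for a plane flow and write $a$ for $a_1$. For $q=\dot X^1$ and $v=\pa_aX^1$, the equations \eqref{flow} read
\begin{equation}\label{psys}
v_t=q_a,\qquad q_t=\eps^2v^{-\gamma-1}v_a,\qquad (q,v)|_{t=0}=(q_0,1).
\end{equation}
Define $\psi$ by $\psi''=(1-v)v^{-\gamma-1}$ and $\psi(1)=\psi'(1)=0$. On $(0,1]$ we have $\psi\ge0\ge\psi'$, and as $v\to0$,
\[
\psi\sim\frac{v^{1-\gamma}}{\gamma(\gamma-1)},\qquad \psi'\sim-\frac{v^{-\gamma}}\gamma .
\]
For $q\in\R$ and $0<v\le1$, set
\[
\mathsf t=(1-v)(1+q^2)+2\eps^2\psi(v),\qquad \mathsf a=-q-q^3/3+2\eps^2q\psi'(v).
\]
These functions satisfy $\mathsf a_q=\mathsf t_v$ and $\mathsf a_v=\eps^2v^{-\gamma-1}\mathsf t_q$. Therefore the inverse of $(q,v)\mapsto(\mathsf t,\mathsf a)$ solves \eqref{psys} wherever
\[
\Delta:=\mathsf t_v^2-\eps^2v^{-\gamma-1}\mathsf t_q^2>0 .
\]

Suppose that $\Delta\le0$ at some point, that is,
\[
2\eps|q|(1-v)v^{-(\gamma+1)/2}\ge1+q^2+2\eps^2|\psi'(v)| .
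\]
Since $1+q^2\ge2|q|$, this forces $v^{(\gamma+1)/2}\le\eps$, so $v\to0$ uniformly as $\eps\to0$. With $y=\eps^2v^{-\gamma}$, it also gives $q^2\ge\frac v{4y}(1+2\eps^2|\psi'|)^2$. Inserting the asymptotics of $\psi$ and $\psi'$, we find
\[
\mathsf t-1=(1-v)q^2+2\eps^2\psi-v\ge v\Big[(1-o(1))\Big(\frac1{4y}+\frac1\gamma+\frac{(3\gamma-1)y}{\gamma^2(\gamma-1)}\Big)-1\Big].
\]
The minimum over $y>0$ of the expression in the large parentheses is
\[
\frac1\gamma\Big(1+\sqrt{\frac{3\gamma-1}{\gamma-1}}\Big).
\]
This exceeds $1$ exactly when $(\gamma-1)^3<3\gamma-1$, that is, when $\gamma<3$. In that case the square bracket is at least $c(y+1/y)\ge cy^{1/\gamma}$ for small $\eps$. Hence $\mathsf t\ge1+c\eps^{2/\gamma}$ wherever $\Delta\le0$.

Let $T<1+c\eps^{2/\gamma}$. Since $\mathsf t_v\le-(1+q^2)$ and $\mathsf t\to\infty$ as $v\to0$, the equation $\mathsf t=t$ determines a smooth function $v(t,q)\in[v(T,0),1]$ for $0\le t\le T$. The map $q\mapsto\mathsf a(q,v(t,q))$ has derivative $\Delta/\mathsf t_v<0$ and is onto $\R$. Thus $(q,v)$ is a smooth solution of \eqref{psys} on $[0,T]\times\R$. The derivative $q_a=\mathsf t_v/\Delta$ is bounded, because $\Delta/\mathsf t_v^2\to1$ as $|q|\to\infty$. In Eulerian variables, $n=\eps v^{-\kappa}/\kappa$ and $\pa_{x_1}u^1=q_a/v$ are then bounded, and we have a regular solution on $[0,T]$. \qed

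\section{Necessity of the spectral condition}

We prove Theorem \ref{thm3}. The set of matrices $\mathcal K=\{\nabla u_0(a):a\in\R^d\}\cup\{Q_\infty\}$ is compact.

Assume (1). By compactness, \eqref{GS} persists for $u_0+Mx$ when $M$ is small. Lemma \ref{grassin} gives a global $C^1$ solution for small $\eps$. In the coordinates of \S2.1, with $\xi=0$, it is bounded in $W^{1,\infty}$ on bounded time intervals. By Lemma \ref{local} it is smooth, and (2) follows.

Now assume that (1) fails. By compactness, some $\nabla u_0(a_0)$ has an eigenvalue in $(-\infty,0]$. Let $\eta>0$ be any number so small that $Q_\infty+M$ has no eigenvalue in $(-\infty,0]$ for $|M|\le\eta$. We shall find $|M_1|<\eta$ such that $u_1=u_0+M_1x$ satisfies the assumptions of Theorem \ref{thm2}(2). Its lifespan is then finite for all small $\eps$, so (2) fails.

Put $M_0=-\theta I$, with $\theta>0$ and $|M_0|=\eta/2$. For a large constant $L$, maximize
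\[
\lambda-L|M-M_0|^2
\]
over the compact set of triples $(\lambda,Q,M)$ with
\[
\lambda\in\R,\qquad Q\in\mathcal K,\qquad |M-M_0|\le\eta/2,\qquad \det(Q+M+\lambda I)=0 .
\]
The choice $Q=\nabla u_0(a_0)$, $M=M_0$ shows that the maximum is at least $\theta$. As $\lambda$ is bounded independently of $L$, a maximizer $(\lambda_1,Q_1,M_1)$ satisfies $\lambda_1\ge\theta$ and $|M_1-M_0|<\eta/2$ when $L$ is large. In particular $Q_1\ne Q_\infty$.

By maximality, $-\lambda_1$ is the smallest real eigenvalue of the matrices $Q+M_1$ with $Q\in\mathcal K$. So the first caustic time of $u_1$ is $T_*=1/\lambda_1$, and its set $\CC$ is nonempty. Since $\nabla u_1\to Q_\infty+M_1$ at infinity, $J$ has a positive lower bound on $[0,T_*]\times\{|a|\ge R\}$ for large $R$, and $\CC$ is bounded.

It remains to show that $-\lambda_1$ is an algebraically simple eigenvalue of $\nabla u_1(a)$ for each $a\in\CC$. If not, $\nabla u_1(a)$ has an invariant plane on which, in a suitable basis, it acts by
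\[
\begin{pmatrix}-\lambda_1&\omega\\0&-\lambda_1\end{pmatrix},\qquad\omega\in\{0,1\}.
\]
Let $E$ be a matrix that exchanges the two basis vectors. When $s(s+\omega)\ge0$, the matrix $\nabla u_1(a)+sE$ has the eigenvalue $-\lambda_1-\sqrt{s(s+\omega)}$. For such $s$, small in absolute value, maximality gives
\[
\sqrt{s(s+\omega)}\le L\big(|M_1+sE-M_0|^2-|M_1-M_0|^2\big)=bs+O(s^2)
\]
with a constant $b$. If $\omega=1$, this fails as $s\downarrow0$. If $\omega=0$, adding the inequalities for $s$ and $-s$ gives $2|s|\le O(s^2)$, which is also false. Thus the eigenvalue is simple, and $(\mathrm A_1)$ holds by Remark \ref{rem-simple}. \qed

\section*{Appendix: some auxiliary lemmas}
\setcounter{section}{8}\setcounter{lemma}{0}

The first lemma contains standard inequalities on a ball; see \cite{Adams,Majda}.

\begin{lemma}\label{sob}
Let $k>d/2+2$ be an integer, $|\alpha|=k$ and $\eta>0$. On $B_r$,
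\begin{gather*}
\|V\|_{C^2}\le C\|V\|_{H^k},\qquad \|V\|_{H^{k-1}}\le\eta\|\nabla^kV\|_{L^2}+C_\eta\|V\|_{L^\infty},\\
\|\pa^\alpha(V\pa_jW)-V\pa^\alpha\pa_jW\|_{L^2}\le C\|V\|_{H^k}\|W\|_{H^k}.
\end{gather*}
\end{lemma}

The second is the classical theory of symmetric hyperbolic systems, in the form needed for \eqref{Usys}.

\begin{lemma}[\cite{Kato}, {\cite[Chapter 2]{Majda}}]\label{local}
Consider \eqref{Usys} with $\xi=0$ and $A,\mathcal B_0\in C_b^\infty([0,T]\times\R^d)$. For data in $H^\infty$ there is a unique maximal solution, smooth in time with values in every $H^m$. It exists on $[0,T]$ unless its $W^{1,\infty}$ norm becomes unbounded. Moreover, two $C^1$ solutions that are bounded by $L$, and whose data agree on $B_R$, agree for $|a|<R-c_1t$, where $c_1=C_{d,\gamma}L\|A\|_{L^\infty}$.
\end{lemma}

The third is Serre's estimate for divergence-free positive tensors, applied to the mass--momentum tensor of the gas.

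\begin{lemma}[{\cite[Theorem 3.1]{Serre18}}]\label{serre}
Let $(\rho,u)$ be a continuous distributional solution of \eqref{euler} on $[0,T]\times\R^d$ with bounded mass and energy. Then
\[
\int_0^T\!\!\int_{\R^d}\rho^{1/d}p\rmd x\rmd t\le C_d\big(\|\rho u(0)\|_{L^1}+\|\rho u(T)\|_{L^1}\big)\|\rho(0)\|_{L^1}^{1/d}.
\]
\end{lemma}

The last is the global existence theorem, which is used only for the implication (1)$\Rightarrow$(2) in Theorem \ref{thm3}.

\begin{lemma}[\cite{Grassin}]\label{grassin}
Let $m>1+d/2$ be an integer. Assume that $\nabla u_0\in L^\infty$, $\nabla^2u_0\in H^{m-1}$, and that \eqref{GS} holds. Define $\hat u$ by $\hat u(t,Y_t(a))=u_0(a)$. If $n(0)\ge0$ has compact support and is sufficiently small in $H^m$, then \eqref{sym} has a global solution with $u(0)=u_0$ and
\[
(n,u-\hat u)\in C([0,\infty);H^m)\cap C^1([0,\infty);H^{m-1}_{\mathrm{loc}}).
\]
\end{lemma}

\end{document}
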